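\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[prop]{Definition}
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\calF}{\mathcal F}
\newcommand{\calD}{\mathcal D}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Hurwitz--Radon type theorems for polynomials\\ with local functional equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Clifford quartic forms of Sato and Kogiso satisfy local functional equations without being prehomogeneous. Their number of variables is exponential in the codimension of their singular locus. We show that such a restriction is forced by the functional equation itself, in every degree $d\ge3$. If a form of degree $d$ in $n$ variables satisfies a local functional equation, then $n$ obeys a divisibility condition of Hurwitz--Radon type, and the singular locus has codimension $O_d(\log n)$. A relative version obstructs the pullback of functional equations by mappings of degree greater than two. As an application we prove that self-dual quintic forms with a local functional equation exist in only finitely many dimensions.
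\end{abstract}

\section*{Introduction}

Let $P$ and $P^*$ be non-zero real forms of degree $d\ge2$ on $\R^n$, and put $\kappa=n/d$. Denote by $\Omega_j$ (resp.\ $\Omega_i^*$) the connected components of the real set $\{P\ne0\}$ (resp.\ $\{P^*\neq0\}$). For a rapidly decreasing function $\Phi$, the local zeta functions
\[
\zeta_j(s,\Phi)=\int_{\Omega_j}|P(x)|^s\Phi(x)\,dx,\qquad
\zeta_i^*(s,\Phi)=\int_{\Omega^*_i}|P^*(y)|^s\Phi(y)\,dy
\]
extend meromorphically to $s\in\C$. We say that $P$ {\it satisfies a local functional equation} if, for some $P^*$ and some meromorphic functions $\gamma_{ij}$ independent of $\Phi$,
\begin{equation}\label{eqn:LFE}
\zeta_i^*(s,\hat\Phi)=\sum_j\gamma_{ij}(s)\,\zeta_j(-\kappa-s,\Phi)\qquad\text{for all }i.
\end{equation}
We call $P$ {\it self-dual} if this holds with $P^*=P$. Irreducibility is not assumed.

The classical examples are the relative invariants of irreducible regular prehomogeneous vector spaces \cite{SS}. Others were found by Faraut and Kor\'anyi \cite{FK}, and F.~Sato \cite{Sato} explained them by pulling back functional equations along quadratic mappings. Sato and Kogiso \cite{SK} used this method to construct the Clifford quartic forms, which are self-dual and mostly not prehomogeneous. They raised the problem of characterizing all forms that satisfy (\ref{eqn:LFE}).

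Once the group is gone, it is not clear what restricts such a form. The closely related class of homaloidal forms with polynomial multiplicative Legendre transform was classified in degree $3$ by Etingof, Kazhdan and Polishchuk \cite{EKP}, with a complete proof by Chaput and Sabatino \cite{CS}. The irreducible ones have at most $27$ variables, in accordance with Hurwitz's theorem on composition algebras. For hyperbolic polynomials, Wei \cite{Wei} obtained rigidity theorems that again lead to Jordan algebras. The Clifford quartic forms live on Clifford modules, so their dimensions obey the Hurwitz--Radon condition. In all these cases the restriction on $n$ comes from an algebra attached to the form.

In this paper we derive restrictions of both kinds from (\ref{eqn:LFE}), with no group or algebra given in advance. We prove the following.
\begin{itemize}
\item
Let $P$ satisfy a local functional equation, let $d\ge3$, and let $c$ be the codimension of $\{\grad P=0\}$ in $\C^n$. If $c\ge4$, then $2n/d$ is an integer, and it is divisible by
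\[
\ell^{\lfloor (c-4)/(2\ell-2)\rfloor}\ \text{ for each odd prime }\ell\mid d,
\qquad\text{and by }\ 2^{\lfloor (c-4)/4\rfloor}\ \text{ if }4\mid d.
\]
Hence $c=O_d(\log n)$, and $P$ is a sum of $O_d(\log n)$ products of forms of lower degree (Theorem \ref{thm:sing}). The Clifford quartic forms attain the order $\log n$.
\item
The same kind of divisibility holds whenever $P$ is the pullback of a polynomial by a homogeneous mapping of degree $e\ge3$ (Theorem \ref{thm:HR}). Unlike a quadratic mapping, such a mapping must have a zero fibre that is singular in codimension $O_e(\log n)$.
\item
There is a constant $n_0$ such that no self-dual form of degree $5$ has more than $n_0$ variables (Theorem \ref{thm:quintic}). Thus the Clifford quartic forms have no self-dual counterpart in degree $5$.
\end{itemize}

The first two results use only the non-vanishing of a Hessian. They therefore also apply to the forms of \cite{EKP} and to the totally Hessian forms of \cite{CRS}, \cite{Fox}. Our results are necessary conditions, and they do not solve the characterization problem. We also do not know whether the third result holds without self-duality, or in odd degrees $d\ge7$.

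The use of $K$-theory to restrict the size of families of invertible matrices goes back to Adams, Lax and Phillips \cite{ALP}; see \cite{Ulrich} for a recent application of $K$-theory to Ulrich bundles. Divisibility theorems of the same flavour are due to Stolz \cite{Stolz} for Dupin hypersurfaces and to Russo \cite{Russo} for varieties with quadratic entry locus. Here the family of matrices is the Hessian, restricted to a Milnor fibre. For quintics we combine the resulting bound with a limit $n\to\infty$, in which the third derivative of $P$ becomes a nil Jordan algebra, and then apply a theorem of Zelmanov \cite{Z}. The idea of reading nil identities from an invertible polynomial mapping is due to Yagzhev \cite{Y}.

In \S1 we extract algebraic identities from (\ref{eqn:LFE}). The divisibility theorem and its consequences are stated in \S2, and quintic forms are treated in \S3. Two proofs are deferred to \S4 and \S5.

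\subsection*{Notation}

We put $\hat\Phi(y)=\int\Phi(x)e^{\theta(x,y)}dx$ with $\theta=2\pi\sqrt{-1}$, and denote by $\calF$ the induced transform of tempered distributions. We write $|P|_j^s$ and $|P^*|_i^s$ for the distributions $\zeta_j(s,\cdot)$ and $\zeta_i^*(s,\cdot)$, and put
\[
U=\{x\in\C^n\mid P(x)\ne0\},\qquad \phi=\grad\log P.
\]
We define $U^*$ and $\phi^*$ similarly from $P^*$. The Hilbert--Schmidt norm of a tensor $T$ is $\|T\|$. For real forms $F,G$ of degree $k$ we put $\langle F,G\rangle=F(\partial)G$. This is an inner product, and $\langle F,F\rangle=\|D^kF\|^2/k!$. The letter $C$ denotes positive constants independent of $n$.

\section{Local functional equations and gradient mappings}

In this section we assume (\ref{eqn:LFE}). The first lemma is the usual calculation of $b$-functions (cf.\ \cite{SS}), read in the opposite direction.

\begin{lem}\label{lem:b}
There exists a non-zero polynomial $b(s)$ such that
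\begin{align}
P^*(\partial)P^{s+1}&=b(s)P^s,\label{eqn:b1}\\
(s+\kappa)\,(\partial_aP^*)(\partial)P^{s+1}&=b(s)\,x_aP^s\qquad(1\le a\le n),\label{eqn:b2}\\
P(\partial)(P^*)^{s+1}&=(-1)^d\,b(-s-\kappa-1)\,(P^*)^s.\label{eqn:b3}
\end{align}
\end{lem}

\begin{proof}
Put $u(s)=\calF|P^*|_1^s=\sum_j\gamma_{1j}(s)|P|_j^{-\kappa-s}$ and $t=-\kappa-s-1$. Let $\varepsilon_j$ be the sign of $P$ on $\Omega_j$, and $\varepsilon^*$ the sign of $P^*$ on $\Omega_1^*$. Since $\calF(y_aT)=\theta^{-1}\partial_a\calF T$, we have $P^*(\partial)u(s)=\theta^d\varepsilon^*u(s+1)$. On $\Omega_j$ this reads
\begin{equation}\label{eqn:gamma}
\varepsilon_j\gamma_{1j}(s)\,P^{-t}P^*(\partial)P^{t+1}=\theta^d\varepsilon^*\gamma_{1j}(s+1).
\end{equation}
Some $\gamma_{1j}$ is non-zero, because $\calF$ is injective. Hence $P^{-t}P^*(\partial)P^{t+1}$, which is a polynomial in $t$, is non-zero and independent of $x$. This is (\ref{eqn:b1}).

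Next, $\calF(\partial_aT)=-\theta x_a\calF T$. Applied to $T=|P^*|_1^{s+1}$, this gives
\[
(s+1)(\partial_aP^*)(\partial)u(s)=-\theta^d\varepsilon^*x_au(s+1).
\]
Since $s+1=-(t+\kappa)$, we obtain (\ref{eqn:b2}) from (\ref{eqn:gamma}). Finally, (\ref{eqn:gamma}) shows that
\[
\calF\bigl(P(\partial)|P^*|_1^{s+1}\bigr)=(-\theta)^dP\,u(s+1)=(-1)^d\varepsilon^*b(t)u(s),
\]
which is (\ref{eqn:b3}).
\end{proof}

The next proposition is the multiplicative counterpart of the semiclassical condition \cite[Theorem 2.1]{EKP}. The comparison of symbols in its proof follows \cite{HK}.

\begin{prop}\label{prop:inverse}
We have $\phi(U)\subset U^*$ and $\phi^*(\phi(x))=x$ for all $x\in U$.
\end{prop}

\begin{proof}
Let $\calD$ be the Weyl algebra, and let $I_P\subset\calD$ be the left ideal of operators that kill $P^s$ for all $s$. Euler's identity gives $\calD[s]P^s=\calD P^s\cong\calD/I_P$. By Kashiwara \cite[Theorem 5.3]{Ka}, the characteristic variety of this module, that is, the zero set of the principal symbols of $I_P$, is
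\[
W_P=\text{the closure of }\{(x,s\phi(x))\mid x\in U,\ s\in\C\}.
\]
It is irreducible of dimension $n+1$.

The ideal $I_P$ is graded for $\deg x_a=1$, $\deg\partial_a=-1$. A homogeneous $L\in I_P$ kills each $|P|_j^s$ for $\Re(s)\gg0$, hence for all $s$. By (\ref{eqn:LFE}), the operator $\calF^{-1}L\calF$ then belongs to $I_{P^*}$. In a homogeneous operator, the terms of highest degree in $\partial$ are exactly those of highest degree in $x$. So $L$ and $\calF^{-1}L\calF$ have the same principal symbol, up to a non-zero constant and the exchange of the two factors of $\C^n\times\C^n$. After this exchange, $W_{P^*}$ is therefore contained in $W_P$, and hence equal to it.

Let $x\in U$. By this equality, $(x,\phi(x))$ is the value at $\tau=0$ of a holomorphic arc $(x(\tau),y(\tau))$ with $y(\tau)\in U^*$ and $x(\tau)=s(\tau)\phi^*(y(\tau))$ for $\tau\ne0$. By Euler's identity, $s(\tau)=d^{-1}\sum_ax_a(\tau)y_a(\tau)$ tends to $1$. Thus
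\[
\frac{d}{d\tau}\log P^*(y(\tau))=s(\tau)^{-1}\sum_ax_a(\tau)y_a'(\tau)
\]
has no pole at $\tau=0$. It follows that $P^*(\phi(x))\ne0$ and $x=\phi^*(\phi(x))$.
\end{proof}

\section{A divisibility theorem of Hurwitz--Radon type}

\subsection{Pullbacks by mappings of degree at least three}

For a non-zero complex form $P$ on $\C^n$ we consider the following condition:
\begin{description}
\item[(H)] the matrix $\Hess\log P(x)$ is invertible for every $x\in U$.
\end{description}
By Proposition \ref{prop:inverse}, a local functional equation implies (H). The condition also holds if $P$ is homaloidal with polynomial multiplicative Legendre transform $P^*$, since then $P^*\circ\phi=1/P$ and $\phi^*\circ\phi=\mathrm{id}$ (\cite[\S3]{EKP}). It holds as well if $P$ is totally Hessian, meaning that $\det\Hess P$ is a non-zero constant times a power of $P$. Indeed $\det\Hess P=(1-d)P^n\det\Hess\log P$.

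Let $e\ge3$ be an integer. We say that a pair $(\ell,\nu)$ {\it belongs to} $e$ if either $\ell$ is an odd prime dividing $e$ and $\nu=\ell-1$, or $4\mid e$ and $\ell=\nu=2$. At least one pair belongs to each $e$.

\begin{thm}\label{thm:HR}
Let $P$ satisfy {\rm (H)}. Suppose that $P=F(g_1,\ldots,g_k)$, where $F$ is a polynomial and $g_1,\ldots,g_k$ are forms whose degrees are positive multiples of $e\ge3$. Let $c$ be the codimension in $\C^n$ of
\[
\Sigma=\{x\in\C^n\mid g(x)=0,\ \operatorname{rank}dg(x)<k\},\qquad g=(g_1,\ldots,g_k),
\]
and assume that $m:=\lfloor(c-k-1)/2\rfloor\ge1$. Then the coefficients of $1,z,\ldots,z^{m-1}$ in
\begin{equation}\label{eqn:series}
n\,\frac{(1+z)^2-1}{(1+z)^e-1}\in\Q[[z]]
\end{equation}
are integers. In particular, $2n/e$ is an integer, and it is divisible by $\ell^{\lfloor(m-1)/\nu\rfloor}$ for every pair $(\ell,\nu)$ belonging to $e$.
\end{thm}

The proof is given in \S\ref{section:proofHR}. The last assertion implies $m\le\nu(1+\log_\ell n)$. Therefore, whether or not $m\ge1$, we have
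\begin{equation}\label{eqn:log}
c\le k+2+2\nu(1+\log_\ell n).
\end{equation}

\begin{rem}
If $g^{-1}(0)$ is a complete intersection that is smooth outside the origin, then $c=n$, and (\ref{eqn:log}) bounds $n$ in terms of $k$ and $e$. Nothing of this kind holds for $e=2$, as a non-degenerate quadratic form already shows. In that case (\ref{eqn:series}) is the constant $n$. This accounts for the special role of quadratic mappings in \cite{Sato} and \cite{SK}.
\end{rem}

\subsection{The singular locus and the $b$-function}

\begin{thm}\label{thm:sing}
Let $P$ be a form of degree $d\ge3$ satisfying {\rm (H)}, and let $c$ be the codimension of $\{\grad P=0\}$ in $\C^n$. Let $(\ell,\nu)$ belong to $d$.
\begin{enumerate}
\def\labelenumi{$(\arabic{enumi})$}
\item If $c\ge4$, then $2n/d$ is an integer divisible by $\ell^{\lfloor(c-4)/(2\nu)\rfloor}$. In all cases
\[
c\le3+2\nu(1+\log_\ell n).
\]
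\item The form $P$ is a sum of at most $(d-1)c$ products of two complex forms of positive degree.
\item If $P$ satisfies a local functional equation, then the polynomial $b(s)$ of Lemma \ref{lem:b} is divisible by $(s+1)(s+a)$ for some $a$ with $0<a\le\lceil c/2\rceil$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) is the case $k=1$, $g_1=P$, $e=d$ of Theorem \ref{thm:HR} and (\ref{eqn:log}). The inequality (2) holds for every complex form, by Kazhdan, Lampert and Polishchuk \cite[Theorem 1.4]{KLP}.

For (3), let $b_P$ be the Bernstein--Sato polynomial of $P$. It divides $b$ by (\ref{eqn:b1}). Its roots are negative rational numbers \cite{Ka}, and $-1$ is one of them. By Musta\c t\u a and Popa \cite[\S7]{MP}, if $r$ is a positive integer and all roots of $b_P(s)/(s+1)$ are smaller than $-r$, then $c\ge2r+1$. This conclusion fails for $r=\lceil c/2\rceil$, which proves (3).
\end{proof}

\subsection{Examples}

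Let $p\ge16$ be a multiple of $8$ and $n=2^{p/2}$. There are real symmetric matrices $S_1,\ldots,S_p$ of size $n$ such that $S(v)=\sum v_iS_i$ satisfies $S(v)^2=(\sum v_i^2)1_n$. Put $Q(x)=({}^txS_ix)_i$. The Clifford quartic form $P(x)=\sum_i({}^txS_ix)^2$ is self-dual by \cite{SK}, and $\grad P(x)=4S(Q(x))x$.

For $v\ne0$, the matrix $S(v)$ is invertible unless $\sum v_i^2=0$, and then it has rank $n/2$. The union $Z$ of these kernels thus has codimension at least $n/2-p+2>p$. Outside $Z$ the mapping $Q$ is a submersion, and $\grad P$ vanishes exactly where $Q$ does. Hence $c=p=2\log_2n$, whereas Theorem \ref{thm:sing} gives $c\le4\log_2n+7$. So in degree $4$ the bound is asymptotically sharp up to a factor $2$.

For the Pfaffian of degree $3$ we have $n=15$, $c=6$ and $m=2$. The series (\ref{eqn:series}) is $10-5z+\frac53z^2+\cdots$. So the range of integrality in Theorem \ref{thm:HR} cannot be enlarged in general.

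\section{Self-dual forms of degree five}

Self-dual forms of any even degree $2r$ exist in arbitrarily large dimension: one may take $\det({}^tXX)$ on real $N\times r$ matrices. In degree $5$ there are the determinants of symmetric and of general matrices of size $5$, and the Pfaffian of size $10$, with $n=15,25,45$.

\begin{thm}\label{thm:quintic}
There exists $n_0$ such that every self-dual form of degree $5$ has at most $n_0$ variables.
\end{thm}

Suppose that there is a sequence of self-dual quintics with $n\to\infty$. All objects below depend on the term of this sequence, and all limits are taken along it. In \S3.1 we show that the fourth derivative of $P$ at a suitable point is small while the third is large. In \S3.2 we show that this is impossible.

\subsection{The size of the derivatives}

Let $b_0$ be the coefficient of $s^5$ in $b(s)$. By (\ref{eqn:b1}), $P(\grad P)=b_0P^4$. Let $u$ be a point of the real unit sphere at which $P$ is maximal. Then $\grad P(u)=5P(u)u$, so $b_0=5^5P(u)^2>0$. We rescale $P$ so that $b_0=1$, and put $o=\sqrt5\,u$. Then
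\[
P(o)=1,\qquad\grad P(o)=o,\qquad|o|^2=5,\qquad|P(x)|\le|x|^5\quad(x\in\R^n).
\]
Write $P(o+v)=1+P_1(v)+\cdots+P_5(v)$ with $P_k$ homogeneous of degree $k$. Thus $P_1(v)=(o,v)$, $P_4=\partial_oP$ and $P_5=P$. Put $T_k=D^kP(o)$. By polarization,
\begin{equation}\label{eqn:bounded}
|T_k(v_1,\ldots,v_k)|\le C|v_1|\cdots|v_k|,\qquad\text{hence}\qquad\|T_k\|^2\le Cn^{k-1}.
\end{equation}

\begin{lem}\label{lem:size}
There exists $\delta>0$ such that, for large $n$,
\[
\|T_4\|^2\le Cn^2\log n,\qquad\|T_3\|^2\ge\delta n^2.
\]
\end{lem}

\begin{proof}
By Theorem \ref{thm:sing}, $b(s)$ is divisible by $(s+1)(s+a)$ with $0<a\le C\log n$. By (\ref{eqn:b3}) and $P^*=P$, we have $b(-s-\kappa-1)=-b(s)$. For large $n$ this determines all five roots:
\[
b(s)=(s+1)(s+a)\beta(s),\qquad
\beta(s)=\Bigl(s+\frac{\kappa+1}2\Bigr)(s+\kappa+1-a)(s+\kappa).
\]
Note that $\beta(1)\ge\beta(0)\sim\kappa^3/2$.

Putting $s=0$ in (\ref{eqn:b2}) and differentiating once more, we get $\langle\partial_iP,\partial_jP\rangle=\delta_{ij}\,b(0)/\kappa$. Hence
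\[
\langle P_4,P_4\rangle=5b(0)/\kappa\le Cn^2\log n,
\]
which is the first inequality.

Next we evaluate (\ref{eqn:b1}) at $s=1$ and $x=o$. This gives
\[
b(1)=2\langle P,\ P_5+P_1P_4+P_2P_3\rangle.
\]
Here $\langle P,P_5\rangle=b(0)$ and $\langle P,P_1P_4\rangle=\langle P_4,P_4\rangle$. Therefore
\[
\langle P_2(\partial)P,P_3\rangle=(1+a)\beta(1)-a\beta(0)-\langle P_4,P_4\rangle\ge\kappa^3/3
\]
for large $n$. In suitable orthonormal coordinates, $P_2(\partial)=\sum_i\lambda_i\partial_i^2$ with $|\lambda_i|\le C$. By (\ref{eqn:bounded}), each cubic form $\partial_i^2P$ has a bounded trilinear polarization, so its norm for $\langle\ ,\ \rangle$ is at most $Cn$. Thus $P_2(\partial)P$ has norm at most $Cn^2$. The Cauchy--Schwarz inequality now gives the second inequality.
\end{proof}

\subsection{An asymptotic nil algebra}

\begin{dfn}
A sequence of random vectors $X$ in $\R^n$ is {\it diffuse} if there is a constant $K$ such that $\E\,(X,y)^2\le K|y|^2/n$ for all $y\in\R^n$. It is {\it negligible} if $\E|X|^2\to0$. We write $X\approx Y$ if $X-Y$ is negligible.
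\end{dfn}

A diffuse $X$ satisfies $\E|X|^2\le K$. If $X_1,\ldots,X_k$ are independent and diffuse, then the second moment matrix of $X_1\otimes\cdots\otimes X_k$ is at most $Cn^{-k}$ times the identity. Hence, for every $k$-linear mapping $M$ with values in a Euclidean space,
\begin{equation}\label{eqn:moment}
\E|M(X_1,\ldots,X_k)|^2\le Cn^{-k}\|M\|^2.
\end{equation}

Put $G=\grad P$, and let $H,A,B$ be the first three derivatives of $G$ at $o$. They are obtained from $T_2,T_3,T_4$ by raising one index. We shall use the following rules repeatedly.
\begin{description}
\item[(a)] If $X,Y$ are independent and diffuse, then $A(X,Y)$ is diffuse. This follows from (\ref{eqn:moment}), since $\|T_3(\cdot,\cdot,y)\|^2\le Cn|y|^2$.
\item[(b)] If $X$ is negligible and $Y$ is diffuse and independent of $X$, then $A(X,Y)$ is negligible. This follows from $|A(X,Y)|\le C|X||Y|$.
\item[(c)] Linear operators of bounded norm preserve both properties.
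\end{description}

\begin{lem}\label{lem:relations}
There is an orthogonal involution $J$ of $\R^n$ such that, for all independent diffuse $X,Y,Z$,
\begin{gather}
A(JX,JY)\approx-JA(X,Y),\label{eqn:R1}\\
A(JX,A(Y,Z))+A(JY,A(Z,X))+A(JZ,A(X,Y))\approx0.\label{eqn:R2}
\end{gather}
\end{lem}

\begin{proof}
Proposition \ref{prop:inverse} and the identity $P(G(x))=P(x)^4$ give
\begin{equation}\label{eqn:GG}
G(G(x))=P(x)^3x.
\end{equation}
We differentiate this at the fixed point $o$ of $G$. The first derivative gives $H^2v=v+3(o,v)o$. Since $H$ is symmetric and $Ho=4o$, the operator $Jv=Hv-\frac35(o,v)o$ is an orthogonal involution. Moreover $HX\approx JX$ for diffuse $X$.

Consider the second or third derivative of the right-hand side of (\ref{eqn:GG}) in independent diffuse directions. It is a finite sum of terms of the following shape: a non-empty product of scalars $T_k(\cdots)$ with $k\ge1$, evaluated on disjoint sets of the directions, times $o$ or the remaining direction. By (\ref{eqn:bounded}) and (\ref{eqn:moment}), each scalar has second moment $O(1/n)$. By independence, each term is negligible. The left-hand side of (\ref{eqn:GG}) therefore yields
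\begin{gather*}
HA(X,Y)+A(HX,HY)\approx0,\\
HB(X,Y,Z)+\sum_{\rm cyclic}A(HX,A(Y,Z))+B(HX,HY,HZ)\approx0.
\end{gather*}
The two terms containing $B$ are negligible, by (\ref{eqn:moment}) and Lemma \ref{lem:size}. By (a)--(c), we may replace $H$ by $J$ in the remaining terms.
\end{proof}

\begin{lem}\label{lem:key}
The relations $(\ref{eqn:R1})$ and $(\ref{eqn:R2})$ imply that $\|T_3\|^2=o(n^2)$.
\end{lem}

We prove this lemma in \S\ref{section:proofkey}. It contradicts Lemma \ref{lem:size}, and so Theorem \ref{thm:quintic} follows.

\begin{rem}
The degree matters in Lemma \ref{lem:size}. The identities (\ref{eqn:b1}) and (\ref{eqn:b2}) give the norms of the derivatives of orders $d$ and $d-1$. For $d=5$ these are all the derivatives of order greater than $3$.
\end{rem}

\section{Proof of Theorem \ref{thm:HR}}\label{section:proofHR}

Let $\Lambda\subset\C^n$ be a general linear subspace of dimension $c$. It meets the cone $\Sigma$ only at the origin. By Bertini's theorem it is transversal to the smooth cone $g^{-1}(0)\setminus\Sigma$. Hence $g|_\Lambda:(\C^c,0)\to(\C^k,0)$ defines an isolated complete intersection singularity of dimension $c-k$.

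By Hamm's theorem \cite{Hamm}, for small $\rho>0$ and any sufficiently small regular value $w$ of $g|_\Lambda$, the Milnor fibre
\[
X=\{x\in\Lambda\mid g(x)=w,\ |x|\le\rho\}
\]
has the homotopy type of a bouquet of spheres of dimension $c-k$. We choose $w$ with $F(w)\ne0$, so that $X\subset U$. The group $\mu_e$ of $e$-th roots of unity acts on $X$ by scalar multiplication, because $e$ divides the degree of each $g_i$.

The unit sphere $S^{2m+1}\subset\C^{m+1}$ is a free $\mu_e$-CW complex of dimension $2m+1\le c-k$, and $X$ is $(c-k-1)$-connected. Extending over one orbit of cells at a time, we obtain a continuous equivariant map $\sigma:S^{2m+1}\to X$. By (H), the matrix $h(y)=(\Hess\log P)(\sigma(y))$ is invertible, and by homogeneity
\[
h(\zeta y)=\zeta^{-2}h(y)\qquad(\zeta\in\mu_e).
\]
Let $L$ be the line bundle on the lens space $S^{2m+1}/\mu_e$ attached to the character $\zeta\mapsto\zeta$. Then $h$ is an isomorphism of $(L^{\otimes2})^{\oplus n}$ with the trivial bundle of rank $n$. By \cite[\S2.7]{At},
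\[
K(S^{2m+1}/\mu_e)=\Z[t]/\bigl(t^e-1,\ (t-1)^{m+1}\bigr),\qquad t=[L].
\]
Hence $n(t^2-1)\equiv(t^e-1)\alpha(t)\pmod{(t-1)^{m+1}}$ for some $\alpha\in\Z[t]$. Put $t=1+z$. Since $t^e-1$ is $z$ times a unit of $\Q[[z]]$, the series (\ref{eqn:series}) is congruent to $\alpha(1+z)$ modulo $z^m$. This proves the first assertion. In particular, the constant term $2n/e$ is an integer.

Now write the series as $(2n/e)R(z)$, where
\[
R(z)=\Bigl(1+\frac z2\Bigr)\prod_{\zeta\in\mu_e\setminus\{1\}}\Bigl(1-\frac z{\zeta-1}\Bigr)^{-1}.
\]
Let $(\ell,\nu)$ belong to $e$. It suffices to show that the coefficient of $z^{j\nu}$ in $R$ has $\ell$-adic valuation $-j$; we then take $j=\lfloor(m-1)/\nu\rfloor$.

Put $r=\ell$ if $\ell$ is odd, and $r=4$ if $\ell=2$. Choose $\varpi\in\overline{\Q}_\ell$ with $\varpi^\nu=-\ell$. If $e$ is even, then $1+z/2$ cancels the factor with $\zeta=-1$. If $e$ is odd, then $\ell$ is odd and $\varpi/2$ lies in the maximal ideal. For $\zeta\ne\pm1$, the element $\varpi/(\zeta-1)$ is a unit if $\zeta$ has order $r$, and lies in the maximal ideal otherwise. Hence $R(\varpi z)$ has integral coefficients, and modulo the maximal ideal
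\[
R(\varpi z)\equiv\frac{\ell}{\Psi_r(1+\varpi z)}\equiv\frac1{1-z^\nu},
\]
where $\Psi_r$ is the $r$-th cyclotomic polynomial. The last congruence holds because $\Psi_r(1+z)=z^\nu+\cdots+\ell$ is an Eisenstein polynomial. So the coefficient of $z^{j\nu}$ in $R(\varpi z)$ is a unit, as required. \qed

\section{Proof of Lemma \ref{lem:key}}\label{section:proofkey}

Let $X_1,X_2,\ldots$ be independent centred Gaussian vectors with covariance $n^{-1}1_n$. They are diffuse. Define $\alpha_j=\alpha_j(X_1,\ldots,X_{2^j})$ by
\[
\alpha_0=X_1,\qquad\alpha_{j+1}=A(\alpha_j,\alpha_j'),
\]
where the prime means that the same expression is evaluated on the next $2^j$ vectors. We first show that some $\alpha_q$ is negligible, and then that this forces $T_3$ to be small.

\subsection{Solvability}

Define a commutative product on $\R^n$ by $x\circ y=JA(x,y)$. Let $X,Y,Z$ be independent and diffuse. By (a), (c) and (\ref{eqn:R1}),
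\[
A(JX,A(Y,Z))=A(JX,J(Y\circ Z))\approx-X\circ(Y\circ Z).
\]
Hence (\ref{eqn:R2}) becomes
\begin{equation}\label{eqn:jacobi}
\mathcal J(X,Y,Z):=X\circ(Y\circ Z)+Y\circ(Z\circ X)+Z\circ(X\circ Y)\approx0.
\end{equation}

Let $\mathcal A$ be the free commutative non-associative $\Q$-algebra on countably many generators, modulo the identity $\mathcal J=0$. In $\mathcal A$ we have $x\circ(x\circ x)=0$. Moreover, multiplication by $x\circ x$ equals $-2$ times the square of multiplication by $x$, so these two operators commute. Thus $\mathcal A$ is a Jordan algebra which is nil of index $3$. Zelmanov's theorem \cite{Z} states that a Jordan algebra over a field of characteristic $0$ which is nil of bounded index is solvable.

Define monomials $\omega_j$ in $2^j$ distinct variables by $\omega_0=x_1$ and $\omega_{j+1}=\omega_j\circ\omega_j'$. By solvability, $\omega_q$ vanishes in $\mathcal A$ for some absolute constant $q\ge1$. Taking multilinear components, we see that in the free commutative algebra $\omega_q$ is a finite linear combination of expressions
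\[
(\cdots(\mathcal J(m_1,m_2,m_3)\circ m_4)\circ\cdots)\circ m_r,
\]
where $m_1,\ldots,m_r$ are multilinear monomials in disjoint sets of variables.

Now substitute $x_i=X_i$. By (a) and (c), the $m_i$ become independent diffuse vectors. By (\ref{eqn:jacobi}), (b) and (c), each of the above expressions is negligible. Hence $\omega_q\approx0$. On the other hand, (\ref{eqn:R1}) and induction on $j$ give $\omega_j\approx\pm J^j\alpha_j$. Therefore
\begin{equation}\label{eqn:vanish}
\E|\alpha_q|^2\longrightarrow0.
\end{equation}

\subsection{Positivity}

Suppose that $\|T_3\|^2\ge\delta n^2$ along a subsequence, with $\delta>0$. Regard $A$ as a linear map $\R^n\otimes\R^n\to\R^n$, and put
\[
\Theta(M,M')=A\,(M\otimes M')\,{}^t\!A
\]
for positive semidefinite matrices $M,M'$. This expression is monotone in each argument. The second moment matrices $M_j$ of $\alpha_j$ satisfy $M_0=n^{-1}1_n$ and $M_{j+1}=\Theta(M_j,M_j)$. Put $N=n^{-1}\Theta(1_n,1_n)$. Then $\tr N\ge\delta n$. Since $T_3$ is symmetric,
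\begin{equation}\label{eqn:sym}
\tr\Theta(M,1_n)=\tr\Theta(1_n,M)=n\tr(MN).
\end{equation}

Put $\epsilon=2^{-q-1}\delta$. We define orthogonal projections $\Pi_j$ recursively. Let $\Pi_0=1_n$ and $N_j=n^{-1}\Theta(\Pi_j,\Pi_j)$, and let $\Pi_{j+1}$ be the spectral projection of $N_j$ for the eigenvalues $\ge\epsilon$. With $c_0=1$ and $c_{j+1}=\epsilon c_j^2$, induction gives
\begin{equation}\label{eqn:lower}
M_{j+1}\ge\frac{c_j^2}n\,N_j\ge\frac{c_{j+1}}n\,\Pi_{j+1}.
\end{equation}

Put $\eta_j=n^{-1}\tr\bigl(N(1_n-\Pi_j)\bigr)$, so that $\eta_0=0$. We have
\[
0\le1_n\otimes1_n-\Pi_j\otimes\Pi_j\le(1_n-\Pi_j)\otimes1_n+1_n\otimes(1_n-\Pi_j).
\]
Hence $N-N_j\ge0$, and (\ref{eqn:sym}) gives $\tr(N-N_j)\le2\eta_jn$. Since $\tr\bigl(N_j(1_n-\Pi_{j+1})\bigr)\le\epsilon n$, it follows that $\eta_{j+1}\le2\eta_j+\epsilon$. Thus $\eta_j\le(2^j-1)\epsilon$. By (\ref{eqn:lower}),
\[
\E|\alpha_q|^2=\tr M_q\ge\frac{c_{q-1}^2}n\tr N_{q-1}
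\ge c_{q-1}^2(\delta-2\eta_{q-1})\ge\frac{c_{q-1}^2\,\delta}2.
\]
The right-hand side is positive and independent of $n$. This contradicts (\ref{eqn:vanish}), and the lemma is proved. \qed

\end{document}
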